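\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dds}{\frac{\ud}{\ud s}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Uniqueness of timelike geodesics in vacuum spacetimes with bounded $L^2$ curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that freely falling massive particles have unique trajectories at the level of regularity of the bounded $L^2$ curvature theorem of Klainerman, Rodnianski \& Szeftel. More precisely: 1) for smooth solutions of the Einstein vacuum equations the exponential map is injective on any timelike cone of bounded boost, with differential close to parallel transport, up to a proper time that depends on no higher norm of the curvature, and 2) in any limit of such solutions every timelike vector is tangent to exactly one geodesic. A bound of the first kind was known for null geodesics (Klainerman \& Rodnianski), but for timelike geodesics only under pointwise control of the curvature.
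We first prove a uniqueness theorem for rough orthonormal frames whose connection satisfies a square function estimate along timelike curves. We then derive this estimate from the plane wave representation of the solution.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the Einstein vacuum equations
\begin{equation}\label{eq:eve}
\mathbf{Ric}(\g)=0
\end{equation}
for an asymptotically flat spacetime $(\cM,\g)$ foliated by maximal hypersurfaces $\Sigma_t\simeq\R^3$. We write $T$ for their future unit normal, $n$ for the lapse, $k$ for the second fundamental form and $\Rm$ for the spacetime curvature. Tensors are measured with the Riemannian metric $\h=\g+2\,T^\flat\otimes T^\flat$.

Suppose that the initial data are smooth and that
\begin{equation}\label{eq:small}
\|\mathrm{Ric}\|_{L^2(\Sigma_0)}+\|k\|_{L^2(\Sigma_0)}+\|\nabla k\|_{L^2(\Sigma_0)}\le\varepsilon,
\qquad r_{\mathrm{vol}}(\Sigma_0,1)\ge\tfrac12 .
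\end{equation}
Here $r_{\mathrm{vol}}(\Sigma_0,1)$ is the infimum of the ratio of the volume of a ball of radius at most one to its Euclidean value. The bounded $L^2$ curvature theorem (Klainerman, Rodnianski \& Szeftel 2015, Theorem 2.10) states that for small $\varepsilon$ the solution exists for $|t|\le1$, with $\Rm$, $k$ and $\nabla k$ of size $O(\varepsilon)$ in $L^2(\Sigma_t)$. The Christoffel symbols are thus controlled only in $H^1$ on each slice.

Let $e_0,\dots,e_3$ be an orthonormal frame and let $A_{\mu\alpha\beta}=\g(D_{e_\mu}e_\beta,e_\alpha)$ be its connection coefficients. The trajectory of a freely falling particle is a timelike solution of
\begin{equation}\label{eq:geo}
\dot\gamma=V^\alpha e_\alpha(\gamma),\qquad \dot V=-A(\gamma)(V,V),
\end{equation}
where $A(V,V)^\alpha=\eta^{\alpha\beta}A_{\mu\beta\nu}V^\mu V^\nu$ and $\eta$ is the Minkowski metric. Square integrability of the curvature does not by itself determine such a trajectory. If $3/2<\beta<2$, the metric $-(1-|x^1|^\beta)\,\ud t^2+|\ud x|^2$ has $L^2$ curvature near $x^1=0$, and a particle at rest on this plane may either stay there or leave at any moment.

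We show that (\ref{eq:eve}) excludes this behaviour. Under (\ref{eq:small}), timelike geodesics of bounded boost have neither conjugate points nor cut points for a uniform proper time (Theorem \ref{thm:main}). In the rough spacetimes obtained as limits of these solutions, every timelike geodesic is determined by its initial position and velocity (Theorem \ref{thm:limit}). As far as we know, both questions were open.

Throughout, Greek indices run from $0$ to $3$ and Latin indices from $1$ to $3$. We write $X*Y$ for a bilinear expression with constant coefficients, and $\|\cdot\|$ for the $L^2$ norm in the parameter $s$ of a curve.

\subsection{Earlier work on geodesics of rough spacetimes}

For general metrics uniqueness of geodesics holds in the class $C^{1,1}$ and fails in $C^{1,\alpha}$ for every $\alpha<1$ (Hartman \& Wintner 1951; see S\"amann \& Steinbauer 2018 for a survey). Reintjes \& Temple (2023) obtain uniqueness for H\"older continuous connections whose curvature lies in $W^{1,p}$ with $p$ larger than the dimension. Chen \& LeFloch (2008) bound the injectivity radius of a Lorentzian manifold from below in terms of the supremum of the curvature and a volume. In both of these results the curvature is bounded.

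With only $L^2$ curvature, the known results concern null geodesics. Klainerman \& Rodnianski (2005, 2008) control the geometry of null cones in vacuum and bound their radius of injectivity. Szeftel (2012) controls a family of optical functions and uses it to build a parametrix for the wave equation. These arguments rest on the flux of curvature through a null hypersurface, which is supplied by the Bel--Robinson energy identity. That identity gives no corresponding quantity for a congruence of timelike geodesics.

Timelike curves have a different advantage, namely that waves cross them transversally. In flat space this is expressed by the $L^\infty_xL^2_t$ estimate for finite energy waves (see Beceanu \& Goldberg 2014). LeFloch \& Smulevici (2016) used such a gain for weakly regular $T^2$-symmetric spacetimes, where they showed that the Christoffel symbols have integrable traces on timelike curves, so that the geodesic equation makes sense. For uniqueness one needs a trace for the derivatives of the connection as well.

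\subsection{An outline of the argument}

Up to terms of lower order, the separation $\xi$ of two nearby geodesics satisfies
$$
\ddot\xi=(\partial A\circ\gamma)\,\xi .
$$
Gronwall's inequality would require $\partial A\circ\gamma\in L^1$, which is far from what is available. We prove instead that
\begin{equation}\label{eq:goal}
\partial A\circ\gamma=\dot W\qquad\text{with }W\in L^2 .
\end{equation}
This suffices, since $\xi$ and $\dot\xi-W\xi$ then solve a first order system with integrable coefficients. This substitution is the one used by Savchuk \& Shkalikov (1999) for Sturm--Liouville operators with potentials in $H^{-1}$.

The reason for (\ref{eq:goal}) is that the covectors which annihilate $\dot\gamma$ are spacelike, and in spacelike directions the equations for $A$ are elliptic. At each scale $r$, any derivative of $A$ can therefore be traded for a derivative along $\gamma$, at the price of quadratic errors. The difficulty is to sum these errors over all scales. Some are products of a local mean and a local oscillation. Our bounds for them are not summable, and we remove them by making the same trade a second time. The others are products of two oscillations, and they are summable if
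\begin{equation}\label{eq:sq0}
\sum_{r\ \mathrm{dyadic}}\big\|\osc_r(A,\partial M)\circ\gamma\big\|^2<\infty ,
\end{equation}
where $M$ is the matrix of the frame in a chart and $\osc_r$ is the mean oscillation on balls of radius $r$.

Section \ref{sec:general} carries this out for any frame that satisfies a suitable first order system and an estimate of the form (\ref{eq:sq0}). In Section \ref{sec:estimates} we verify both conditions under (\ref{eq:small}). The estimates of Klainerman, Rodnianski \& Szeftel and of Szeftel that we need are listed in Section \ref{sec:quoted}.

\section{A uniqueness theorem for rough frames}\label{sec:general}

In this section $B_R$ is the ball of radius $R$ about the origin of $\R^4$, and $r,\rho$ range over the numbers $2^{-j}$, $j\ge0$. We write $|f|_R(y)$ for the root mean square of $f$ over the ball of radius $R$ about $y$, and $\osc_Rf=\inf_c|f-c|_R$.

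Fix $K\ge4$ and consider the compact convex set
$$
\cV_K=\{w\in\R^4:\ w^0>0,\ \eta(w,w)\le-K^{-2},\ |w|\le K\}.
$$
A \emph{$K$-curve} is a Lipschitz map $\gamma$ on $J=[0,1/(2K)]$ with $|\gamma(0)|\le1/2$ and $\dot\gamma\in\cV_K$ almost everywhere. Curves given on a shorter interval are continued with constant velocity.

Let $e_\alpha=M_\alpha^\mu\partial_\mu$ be a frame on $B_4$, and let $A$ be the Levi-Civita connection of the Lorentzian metric for which it is orthonormal. We make three assumptions, in which $c_K>0$ is a small constant depending only on $K$.
\begin{itemize}
\item[(H1)] $|M-I|\le c_K$ and $\|M\|_{W^{1,6}}+\|A\|_{L^6}+\|A\|_{H^1}\le\Lambda$.
\item[(H2)] $P^\alpha e_\alpha(A)=Q(A,A)$, where the real matrices $P^\alpha$ and the symmetric bilinear map $Q$ are constant, and $P^\alpha\xi_\alpha$ is injective whenever $\eta^{\alpha\beta}\xi_\alpha\xi_\beta>0$.
\item[(H3)] Every $K$-curve satisfies
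$$
\sup_r\big\||A|_r\circ\gamma\big\|^2+\sum_r\big\|\osc_r(A,\partial M)\circ\gamma\big\|^2\le\Lambda^2 .
$$
\end{itemize}
Constants in this section depend on $K$, $\Lambda$, $P$ and $Q$.

We multiply $A$ and $M-I$ by a cut-off equal to one on $B_3$, so that they are defined on $\R^4$. Then (H2) holds up to an error that is bounded in $L^2$ and vanishes on $B_3$. We fix an even function $\varphi$ whose Fourier transform lies in $C_c^\infty$ and equals one near the origin, and we write $f_r$ for the convolution of $f$ with $r^{-4}\varphi(\cdot/r)$.

Lemma \ref{lem:trace} below shows that $A_\rho\circ\gamma$ has a limit $A|_\gamma$ in $L^2(J)$ on every $K$-curve of class $H^2$. For continuous $A$ this is the usual restriction. A \emph{geodesic} is a $K$-curve of class $H^2$ such that $V=M(\gamma)^{-1}\dot\gamma$ satisfies $\dot V=-A|_\gamma(V,V)$.

\begin{theorem}\label{thm:general}
Assume (H1)--(H3). There is $\delta>0$ such that for all $|y|\le1/2$ and $v\in\cV_{K/2}$ there is exactly one geodesic on $[0,\delta]$ with $\gamma(0)=y$ and $V(0)=v$. The geodesics with data $(y_0,v_0)$ and $(y_1,v_1)$ satisfy
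\begin{equation}\label{eq:holder}
|\gamma_1(s)-\gamma_0(s)|\le C\big(|y_1-y_0|^{1/2}+|v_1-v_0|\big).
\end{equation}
If $y_0=y_1$, then
\begin{equation}\label{eq:lip}
\big|\Theta(s)\big(\gamma_1(s)-\gamma_0(s)\big)-s(v_1-v_0)\big|\le Cs^{3/2}|v_1-v_0|,
\end{equation}
where $\Theta(s)$ is the mean of $M^{-1}$ over the segment from $\gamma_0(s)$ to $\gamma_1(s)$.
\end{theorem}

The main step is the following trace lemma.

\begin{lemma}\label{lem:trace}
Let $\gamma$ be a $K$-curve of class $H^2$.
\begin{itemize}
\item[(a)] For every $\mu>0$ we have $\|M_\rho\circ\gamma\|_{H^1}\le C_\mu+\mu\|\ddot\gamma\|$, and the same holds for $M\circ\gamma$.
\item[(b)] $A_\rho\circ\gamma$ converges in $L^2(J)$ to a limit $A|_\gamma$. With constants that depend also on an upper bound for $\|\ddot\gamma\|$,
\begin{equation}\label{eq:tail}
\|A|_\gamma-A_\rho\circ\gamma\|_{H^{-1}(J)}\le C\rho^{1/3},
\end{equation}
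\begin{equation}\label{eq:W}
(\partial A_\rho)\circ\gamma=\dot W_\rho\qquad\text{with}\quad\|W_\rho\|\le C .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put
$$
o_r(s)=\sum_{l\ge0}2^{-l}\osc_{2^lr}(A,\partial M)(\gamma(s)).
$$
The terms with $2^lr>1$ contribute $O(r)$. Hence (H3) and the $L^6$ bounds give
\begin{equation}\label{eq:o}
\sum_r\|o_r\|^2\le C,\qquad o_r\le Cr^{-2/3}.
\end{equation}
For fixed $s$ and $r$ define
$$
A'=A-A_r(\gamma),\qquad M'(y)=M(y)-M_r(\gamma)-(y-\gamma)\cdot\partial M_r(\gamma).
$$
The mollifications of $A'$, $\partial M'$ and $M'$ at scale $r$ vanish at $\gamma(s)$. Comparing means over successive dyadic balls and using Poincar\'e's inequality, we find that at $\gamma(s)$
\begin{equation}\label{eq:growth}
|A'|_{Rr}+|\partial M'|_{Rr}+r^{-1}|M'|_{Rr}\le CR^2o_r\qquad(R\ge1).
\end{equation}
The factor $R^2$ is harmless in integrals against Schwartz kernels.

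(a) Let $f^r=(M_{r/2}-M_r)\circ\gamma$. The kernel here annihilates affine functions, so (\ref{eq:o}) and (\ref{eq:growth}) give
$$
|f^r|\le Cro_r,\qquad|\dot f^r|\le Co_r,\qquad|\ddot f^r|\le Cr^{-1}o_r+Cr^{-2/3}|\ddot\gamma| .
$$
Since $H^1(J)$ is the real interpolation space $(L^2,H^2)_{1/2,2}$, any sum over scales $r\le r_1$ satisfies
$$
\Big\|\sum f^r\Big\|_{H^1}^2\le C\sum\big(r^{-2}\|f^r\|^2+r^2\|f^r\|_{H^2}^2\big)\le C+Cr_1^{2/3}\|\ddot\gamma\|^2 .
$$
The function $M_1\circ\gamma$ and the finitely many $f^r$ with $r>r_1$ are bounded in $H^1$. We obtain (a) by taking $r_1$ small.

(b) Extend $w=\dot\gamma$ by constants outside $J$, and let $w_r$ be its mollification in $s$ at scale $r$ with an even, non-negative, smooth kernel of compact support. Then $w_r\in\cV_K$. Set
$$
\ell_r=\big(A_r(\gamma),\,\partial M_r(\gamma),\,\dot w_r\big),\qquad
b_r=o_r+r^{-1}|w-w_r|+r|\ddot w_r|+r,\qquad a_r=|\ell_r|+b_r .
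$$
The functions $r^{-1}(w-w_r)$ and $r\ddot w_r$ are obtained from $\dot w$ by Fourier multipliers bounded by $C\min(r|\tau|,(r|\tau|)^{-1})$. Plancherel's theorem and (\ref{eq:o}) therefore give the first of the estimates
\begin{equation}\label{eq:ab}
\sum_r\|b_r\|^2\le C,\qquad ra_r\le Cr^{1/3},\qquad\|a_r\|\le C\log(2/r),\qquad r|\dot\ell_r|\le Cb_r .
\end{equation}
The second follows from $A,\partial M\in L^6$ and $\dot w\in L^2$, the third by telescoping in $r$, and the fourth from (\ref{eq:growth}).

Let $\cK$ be the class of matrix-valued kernels $\psi(z;m,w)$ whose Fourier transform in $z\in\R^4$ is smooth in all variables and supported in a compact subset of $\R^4\setminus\{0\}$. The parameters range over matrices $m$ near $I$ and vectors $w\in\cV_K$. From now on $m=M_r(\gamma(s))$, and we write
$$
[\psi]_r(s)=\int\psi\big(z;m,w_r(s)\big)\,A(\gamma(s)+rz)\,\ud z .
$$
Kernels in $\cK$ have mean zero, so (\ref{eq:growth}) and (\ref{eq:ab}) imply
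\begin{equation}\label{eq:bracket}
|[\psi]_r|+r\Big|\dds[\psi]_r\Big|\le Cb_r .
\end{equation}
We claim that for every $\psi\in\cK$ there are $\psi_1,\psi_2\in\cK$, independent of $r$, such that
\begin{equation}\label{eq:trade}
r^{-1}[\psi]_r=\dds[\psi_1]_r+\ell_r*[\psi_2]_r+O(b_r^2).
\end{equation}

To prove this let $p(\xi)=P^\alpha m_\alpha^\mu\xi_\mu$. If $\xi\ne0$ and $w_r^\mu\xi_\mu=0$, then the covector $(m_\alpha^\mu\xi_\mu)$ annihilates the timelike vector $m^{-1}w_r$. It is thus spacelike, and $p(\xi)$ is injective by (H2). Hence
$$
D(\xi)=(w_r^\mu\xi_\mu)^2I+p(\xi)^{T}p(\xi)
$$
is invertible for all $\xi\neq0$. The identity $\hat\psi=(\hat\psi D^{-1})D$ yields $\psi_1,\phi\in\cK$ with $\psi=-w_r^\mu\partial_\mu\psi_1-(\partial_\mu\phi)P^\alpha m_\alpha^\mu$. Integrating by parts,
\begin{equation}\label{eq:two}
r^{-1}[\psi]_r=\int\psi_1\,w_r^\mu(\partial_\mu A)(\gamma+rz)\,\ud z+\int\phi\,P^\alpha m_\alpha^\mu(\partial_\mu A)(\gamma+rz)\,\ud z .
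\end{equation}

In the first integral we replace the factor $w_r^\mu$ by $w^\mu$, at a cost $Cr^{-1}|w-w_r|\,o_r\le Cb_r^2$. By the chain rule the result is
$$
\dds[\psi_1]_r-\dot m\cdot[\partial_m\psi_1]_r-\dot w_r\cdot[\partial_w\psi_1]_r .
$$
Since $\dot m=w_r\cdot\partial M_r(\gamma)+O(ra_rb_r)$ and $ra_r\le C$, this has the form required in (\ref{eq:trade}).

In the second integral we use (H2). The cut-off error vanishes for $|z|\le2/r$ and so contributes $O(r^2)=O(b_r^2)$. Apart from it, $P^\alpha m_\alpha^\mu\partial_\mu A$ equals
$$
Q(A_r,A_r)+2Q(A_r,A')+Q(A',A')-P^\alpha\,(rz\cdot\partial M_r)_\alpha^\mu\,\partial_\mu A'-P^\alpha M_\alpha'^{\,\mu}\,\partial_\mu A' ,
$$
with $A_r$ and $\partial M_r$ evaluated at $\gamma(s)$. The first term is constant and integrates to zero against $\phi$. The second has the form $\ell_r*[\psi_2]_r$. So has the fourth after an integration by parts, because $\partial_\mu(z^\nu\phi)\in\cK$. The third is $O(o_r^2)$ by (\ref{eq:growth}). The fifth, after an integration by parts, is bounded by
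$$
C\int\big(r^{-1}|\partial\phi|\,|M'|+|\phi|\,|\partial M'|\big)|A'|\,\ud z\le Co_r^2 .
$$
This proves (\ref{eq:trade}).

We next show that the functions $[\psi]_r$ are almost orthogonal. By (\ref{eq:ab}) and (\ref{eq:trade}),
\begin{equation}\label{eq:neg}
[\psi]_r=r\dds[\psi_1]_r+O(r^{1/3}b_r).
\end{equation}
Also, (\ref{eq:bracket}) and the one-dimensional Sobolev inequality bound any $[\psi]_r$ pointwise by $Cr^{-1/2}\|b_r\|$. For $r\le r'$ we multiply (\ref{eq:neg}) by $[\psi]_{r'}$ and integrate by parts over $J$. The boundary term, the interior term and the error give respectively
$$
\Big|\int_J[\psi]_r\cdot[\psi]_{r'}\,\ud s\Big|\le C\Big(\big(\tfrac r{r'}\big)^{1/2}+\tfrac r{r'}+r^{1/3}\Big)\|b_r\|\,\|b_{r'}\|\le C\big(\tfrac r{r'}\big)^{1/3}\|b_r\|\,\|b_{r'}\| .
$$
By Schur's test, $\sum_r[\psi]_r$ converges in $L^2(J)$, with bounded partial sums, for every $\psi\in\cK$. Since $(A_{r/2}-A_r)\circ\gamma$ is of the form $[\psi]_r$, the limit $A|_\gamma$ exists. Summing (\ref{eq:neg}) over $r\le\rho$ gives (\ref{eq:tail}).

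Finally, $(\partial A_{r/2}-\partial A_r)\circ\gamma$ is of the form $r^{-1}[\psi]_r$. We apply (\ref{eq:trade}) to $\psi$ and then again to $\psi_2$. For some $\psi_3\in\cK$ this gives
$$
\ell_r*[\psi_2]_r=\dds\big(r\,\ell_r*[\psi_3]_r\big)-r\dot\ell_r*[\psi_3]_r+O(ra_r^2b_r),
$$
and therefore
$$
r^{-1}[\psi]_r=\dds\Big([\psi_1]_r+r\,\ell_r*[\psi_3]_r\Big)+O\big(b_r^2+ra_r^2b_r\big).
$$
We sum over $r>\rho$. The sums of the $[\psi_1]_r$ are bounded in $L^2$, and $\|r\,\ell_r*[\psi_3]_r\|\le Cr^{1/3}$. The remainder has $L^1$ norm at most $C\|b_r\|^2+Cr^{1/3}\log(2/r)$, so the sum of the remainders has a bounded primitive. As $\partial A_1$ is bounded, (\ref{eq:W}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We begin with existence. By (H3), $\|A_\rho\circ\gamma\|\le C$ on every $K$-curve. Consider the smooth system
$$
\dot\gamma=M_\rho(\gamma)V,\qquad\dot V=-A_\rho(\gamma)(V,V)
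$$
with the given data. While $\dot\gamma\in\cV_K$ we have
\begin{equation}\label{eq:V}
\|\dot V\|\le C,\qquad\text{and hence}\qquad|V(s)-V(s')|\le C|s-s'|^{1/2}.
\end{equation}
Since $c_K$ is small, $\dot\gamma$ stays in $\cV_K$ on an interval $[0,\delta]$ independent of $\rho$. Differentiating the first equation and using Lemma \ref{lem:trace}(a) with small $\mu$, we obtain
\begin{equation}\label{eq:acc}
\|\ddot\gamma\|\le C .
\end{equation}
A subsequence of these solutions $\gamma^\rho$ therefore converges in $C^1$ to a $K$-curve $\gamma\in H^2$. By (\ref{eq:tail}), $(A_\rho-A_r)\circ\gamma^\rho=O(r^{1/3})$ in $H^{-1}$ for $\rho\le r$, and $A_r\circ\gamma^\rho\to A_r\circ\gamma$ for fixed $r$. Thus $A_\rho\circ\gamma^\rho\to A|_\gamma$ weakly in $L^2$, and $\gamma$ is a geodesic.

We turn to (\ref{eq:holder}) and (\ref{eq:lip}), which contain uniqueness. The proofs of (\ref{eq:V}) and (\ref{eq:acc}) apply to any geodesic. Given two of them, put
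$$
\xi=\gamma_1-\gamma_0,\qquad\gamma_\sigma=\gamma_0+\sigma\xi\quad(0\le\sigma\le1),\qquad Y=V_1-V_0,\qquad\zeta=\Theta\xi .
$$
Each $\gamma_\sigma$ is a $K$-curve satisfying (\ref{eq:acc}). By Lemma \ref{lem:trace}(a), $\Theta$ and $\Theta^{-1}$ are bounded in $H^1$. Below, $\alpha_i$ and $\beta_i$ denote matrix-valued functions bounded in $L^2$ and in $L^1$ respectively.

Let $\theta=M^{-1}$ be the dual coframe. Its mollification satisfies
$$
\theta_\rho(\dot\gamma_1)-\theta_\rho(\dot\gamma_0)=\dds\int_0^1\theta_\rho|_{\gamma_\sigma}(\xi)\,\ud\sigma+\int_0^1\ud\theta_\rho|_{\gamma_\sigma}(\xi,\dot\gamma_\sigma)\,\ud\sigma .
$$
The connection is torsion free, so $|\ud\theta|\le C|A|$ on $B_3$, and $\|\ud\theta_\rho\circ\gamma_\sigma\|\le C$ by (H3). Taking a weak limit we get
\begin{equation}\label{eq:first}
Y=\dot\zeta+\alpha_1\zeta .
\end{equation}
Next we average (\ref{eq:W}) over the curves $\gamma_\sigma$, with primitives of mean zero, and take a weak limit. This gives
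$$
A|_{\gamma_1}-A|_{\gamma_0}=\dds(W\xi)-W\dot\xi,\qquad\|W\|\le C .
$$
We insert this in $\dot Y=-(A|_{\gamma_1}-A|_{\gamma_0})(V_0,V_0)+\alpha_2Y$. Using $\xi=\Theta^{-1}\zeta$, (\ref{eq:first}) and the $H^1$ bounds on $V_0$ and $\Theta^{-1}$, we obtain
$$
\dot Y=\dds(\alpha_3\zeta)+\alpha_4Y+\beta_1\zeta .
$$
Hence $Z=Y-\alpha_3\zeta$ is absolutely continuous, and
\begin{equation}\label{eq:system}
\dot\zeta=Z+\alpha_5\zeta,\qquad\dot Z=\alpha_4Z+\beta_2\zeta .
\end{equation}
By Gronwall's inequality $|\zeta|+|Z|\le C(|\zeta(0)|+|Z(0)|)$.

To identify $Z(0)$ we average $Y=Z+\alpha_3\zeta$ over $[0,h]$. On this interval $|\zeta|\le C(|\zeta(0)|+h)$ because the curves are Lipschitz, and $|Y-Y(0)|\le Ch^{1/2}$ by (\ref{eq:V}). Together with (\ref{eq:system}) this gives
$$
|Z(0)-Y(0)|\le Ch^{1/2}\big(1+|Z(0)|\big)+Ch^{-1/2}|\zeta(0)| .
$$
If $\zeta(0)\ne0$ we may assume it small and take $h=|\zeta(0)|$, which proves (\ref{eq:holder}). If $\zeta(0)=0$ we let $h\to0$ and find $Z(0)=Y(0)$. Then (\ref{eq:system}) gives in turn
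$$
|\zeta(s)|\le Cs|Y(0)|,\qquad|Z(s)-Y(0)|\le Cs^{1/2}|Y(0)|,\qquad|\zeta(s)-sY(0)|\le Cs^{3/2}|Y(0)| ,
$$
and the last inequality is (\ref{eq:lip}).
\end{proof}

The theorem is stable under limits. Suppose that a sequence $(M^i,A^i)$ satisfies (H1)--(H3) with the same constants. Along a subsequence, $M^i\to M$ uniformly and weakly in $W^{1,6}$, and $A^i\to A$ strongly in $L^4$ and weakly in $H^1$. The limit satisfies (H1) and (H2), and it satisfies (H3) by lower semicontinuity and Fatou's lemma. The existence argument, with $A^i$ in place of $A_\rho$, shows that every $C^1$ limit of geodesics of $(M^i,A^i)$ is a geodesic of $(M,A)$. By (\ref{eq:acc}) and uniqueness, geodesics with convergent initial data converge in $C^1$.

\section{The estimates for vacuum spacetimes with $L^2$ curvature}\label{sec:estimates}

We now verify (H1)--(H3) for solutions of (\ref{eq:eve}) and deduce our two main results. In both, $\varepsilon$ is a sufficiently small universal constant and $\cM$ is the slab $|t|\le1/2$.

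\begin{theorem}\label{thm:main}
Let $(\cM,\g)$ be a smooth, asymptotically flat, maximally foliated solution of (\ref{eq:eve}) satisfying (\ref{eq:small}). For every $L>1$ there are $\delta>0$ and $C$, depending only on $L$, with the following property. If $|t(p)|\le1/4$ and
$$
\mathcal C_p=\{sV\in T_p\cM:\ 0<s<\delta,\ \g(V,V)=-1,\ 0<-\g(V,T)<L\},
$$
then $\exp_p$ is a diffeomorphism of $\mathcal C_p$ onto its image, and
\begin{equation}\label{eq:dexp}
\big|\ud(\exp_p)_{sV}-\Pi_{sV}\big|\le Cs^{1/2},
\end{equation}
where $\Pi_{sV}$ is parallel transport along the geodesic from $p$ to $\exp_p(sV)$. This geodesic is the unique longest causal curve between its endpoints.
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $(\cM_i,\g_i,p_i)$ be any sequence as in Theorem \ref{thm:main}. There are charts of a fixed size about the points $p_i$ in which a subsequence of the $\g_i$ converges, uniformly and weakly in $W^{1,6}$, to a solution of (\ref{eq:eve}) with curvature in $L^2$. In any such limit, every future timelike vector at every point is the initial velocity of exactly one local geodesic in the sense of Section \ref{sec:general}. These geodesics satisfy (\ref{eq:holder}) and (\ref{eq:lip}), and they are the $C^1$ limits of the geodesics of the $\g_i$.
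\end{theorem}

Smallness in (\ref{eq:small}) only fixes a scale. Consider complete smooth maximal data with $\mathrm{Ric},\nabla k\in L^2$, $k\in L^4$ and positive volume radius. Czimek (2019) shows that each point has a neighbourhood of controlled size which, after rescaling, extends to data satisfying (\ref{eq:small}). Short causal curves from the point stay in the domain of dependence of this neighbourhood. So the injectivity and maximality statements of Theorem \ref{thm:main} hold at every point of such a slice, with $\delta$ depending also on these bounds.

\subsection{Results from the bounded $L^2$ curvature theorem}\label{sec:quoted}

Under (\ref{eq:small}) the following statements hold, with universal constants, on a slab of unit height with initial slice $\Sigma_{t_0}$. We write $L^pL^q$ for $L^p_tL^q(\Sigma_t)$. In this section $A_\mu$ is the matrix $(A_{\mu\alpha\beta})$, and no mollification is used.

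Statements (K1)--(K3) are from Klainerman, Rodnianski \& Szeftel (2015): the gauge and the estimates for $A$, $B$ and $E$ are in their Sections 3--7, and (K3) is their Theorem 10.8 applied to $B$. The bootstrap assumptions under which they are formulated are closed in that paper. Statement (K4) is due to Szeftel (2012, part III; 2016, Sections 2.3--2.4, Remark 2.9 and Proposition 3.1).

\begin{itemize}
\item[(K1)] We have $|n-1|\le C\varepsilon$. There is an orthonormal frame with $e_0=T$ that satisfies the Coulomb condition $\sum_je_j(A_j)=A*A$. Both $A$ and $e_\alpha(A)$ are $O(\varepsilon)$ in $L^\infty L^2$.

\item[(K2)] There is a decomposition $A_i=U_i+E_i$ with $U_i=\epsilon_{ijl}\,e_j(B_l)$, such that $A_0$ and $E$ are bounded in $L^2L^\infty$. The functions $e_\alpha(A_0)$ and $e_j(E)$ are bounded in $L^\infty L^3$, and their spatial gradients are bounded in $L^\infty L^{3/2}$.

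\item[(K3)] For each $\tau$ there are two families of optical functions $u_\tau^\pm(\cdot,\omega)$, $\omega\in S^2$, on the slab. Put
$$
\Psi_\tau[f]=\sum_\pm\int_{S^2}\int_0^\infty e^{i\lambda u_\tau^\pm(\cdot,\omega)}f^\pm(\lambda\omega)\,\lambda^2\,\ud\lambda\,\ud\omega .
$$
Each component of $B$ equals $\Psi_{t_0}[f]+\int_{t_0}^t\Psi_\tau[f_\tau]\,\ud\tau$, where
$$
\|\lambda^2f\|_{L^2(\R^3)}+\int\|\lambda^2f_\tau\|_{L^2(\R^3)}\,\ud\tau\le C .
$$

\item[(K4)] Let $u$ be one of these families, and write $\nabla u=b^{-1}N$ with $|N|=1$, so that $|Tu|=b^{-1}$. Then
$$
|b-1|+|\partial_\omega b|+|\g(\partial_\omega N,\partial_\omega N)-I|\le C\varepsilon,
$$
and $(u,\partial_\omega u)$ is a global coordinate system on each $\Sigma_t$. The spatial Hessian $\nabla^2u$ is bounded in $L^4$ on each level set of $u$. Let $(\chi_j)_{j\ge0}$ be a smooth dyadic partition of unity on $[0,\infty)$, let $a(\cdot,\omega)$ be bounded, and set
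$$
S_jF=\int_{S^2}\int_0^\infty e^{i\lambda u(\cdot,\omega)}a(\cdot,\omega)\,\chi_j(\lambda)F(\lambda,\omega)\,\ud\lambda\,\ud\omega .
$$
Then for $j\ge1$ we have the Strichartz estimate
\begin{equation}\label{eq:strich}
\|S_jF\|_{L^4L^4}\le C2^{-j/2}\|a\|_{L^\infty}\|F\|_{L^2(\ud\lambda\,\ud\omega)} .
\end{equation}
\end{itemize}

Fix $\omega$ and a family with $Tu<0$. By (K1) and (K4), the differentials of $t$, $u+t$ and the two components of $\partial_\omega u$ are orthonormal for $\h$ up to $O(\varepsilon)$. These functions thus form global coordinates $(x^\mu)$ with
\begin{equation}\label{eq:global}
x^0=t,\qquad\h_{\mu\nu}=\delta_{\mu\nu}+O(\varepsilon).
\end{equation}
In particular the Euclidean Sobolev inequalities hold on the slices, $A=O(\varepsilon)$ in $L^\infty L^6$, and every slice has volume radius at least $1/2$. Solving first towards the past, we see that $\Sigma_{-1/2}$ satisfies (\ref{eq:small}) with $C\varepsilon$ in place of $\varepsilon$. We may therefore use (K1)--(K4) on $\cM$, with $t_0=-1/2$.

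\subsection{The first order system and the charts}

\begin{lemma}\label{lem:system}
The frame of (K1) satisfies (H2), with universal $P$ and $Q$.
\end{lemma}

\begin{proof}
In the frame,
\begin{equation}\label{eq:curv}
\Rm_{\alpha\beta\mu\nu}=e_\mu(A_{\nu\alpha\beta})-e_\nu(A_{\mu\alpha\beta})+A*A .
\end{equation}
Our system consists of $\Rm_{\alpha\beta\mu\nu}=\Rm_{\mu\nu\alpha\beta}$, the equation (\ref{eq:eve}) and the Coulomb condition. Let $\xi$ be spacelike and let $X$ lie in the kernel of the symbol at $\xi$. Then $S_{\alpha\beta\mu\nu}=\xi_\mu X_{\nu\alpha\beta}-\xi_\nu X_{\mu\alpha\beta}$ is trace free and symmetric under exchange of the two pairs of indices. By its form it also satisfies
$$
\xi_\lambda S_{\alpha\beta\mu\nu}+\xi_\mu S_{\alpha\beta\nu\lambda}+\xi_\nu S_{\alpha\beta\lambda\mu}=0 .
$$
Contracting $\lambda$ with $\alpha$ gives $\xi^\alpha S_{\alpha\beta\mu\nu}=0$, so every contraction of $S$ with $\xi$ vanishes. Contracting the identity with $\xi^\lambda$ now gives $(\xi^\lambda\xi_\lambda)S=0$. Hence $S=0$, and $X_\mu=\xi_\mu\Omega$ for some matrix $\Omega$. The Coulomb condition reads $(\sum_j\xi_j^2)\,\Omega=0$, and so $X=0$.
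\end{proof}

The coordinates (\ref{eq:global}) are only Lipschitz, so we replace them by harmonic coordinates for $\h$.

\begin{lemma}\label{lem:chart}
Every point $p$ with $|t(p)|\le1/4$ is the centre of a chart, defined on a ball of universal radius, in which
$$
|M|+|M^{-1}|\le C,\qquad\|M\|_{W^{1,6}}+\|A\|_{L^6}+\|A\|_{H^1}\le C,
$$
\begin{equation}\label{eq:divcurl}
e_\alpha(M_\beta^\mu)-e_\beta(M_\alpha^\mu)=A*M,\qquad\sum_\alpha e_\alpha(M_\alpha^\mu)=A*M .
\end{equation}
\end{lemma}

\begin{proof}
On the ball $|x-x(p)|<1/4$ solve $\Delta_\h y^\mu=0$ with boundary values $x^\mu$. By (\ref{eq:global}) and the energy estimate, $\|\ud y-\ud x\|_{L^2}\le C\varepsilon$. Put $M_\alpha^\mu=e_\alpha(y^\mu)$. The brackets $[e_\alpha,e_\beta]$ have coefficients linear in $A$, and the frame is orthonormal for $\h$. This gives (\ref{eq:divcurl}). Differentiating (\ref{eq:divcurl}) and commuting once more,
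$$
\Delta_\h M=\mathrm{div}_\h(A*M)+A*e(M)+A*A*M .
$$
Caccioppoli's inequality bounds $M$ in $H^1$ on a smaller ball. By (\ref{eq:global}), the interior $W^{1,q}$ estimates of Meyers (1963) hold for $\Delta_\h$ when $2\le q\le6$. Since $A\in L^6$ and the dimension is four, each application lowers $1/q$ by almost $1/12$. After finitely many steps $M$ is bounded in $W^{1,6}\subset C^{1/3}$ on $|x-x(p)|<1/8$.

The matrix $\sum_\alpha M_\alpha^\mu M_\alpha^\nu=\h(\ud y^\mu,\ud y^\nu)$ is thus bounded in $C^{1/3}$, and it is within $C\varepsilon$ of the identity in $L^1$. For small $\varepsilon$ it is uniformly close to the identity. So $y$ is a local diffeomorphism with almost isometric differential. Lifting the rays from $y(p)$ gives an inverse on a ball of universal radius.
\end{proof}

Now fix $K$ and a point of this chart. We move the point to the origin, make $M=I$ there by a linear change of $y$, and rescale $y$ and $\g$ by constant factors. Because $M$ is bounded in $C^{1/3}$, this achieves (H1) on $B_4$. It does not affect (H2) or (\ref{eq:divcurl}). Constants may from now on depend on $K$ and on the distance of the point from the boundary of the chart. Along a $K$-curve $\gamma$, and along its translates $\gamma+z$ with $|z|\le1$, the derivatives of $t$ and of every optical function in (K3) have constant sign and absolute value comparable to one.

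\subsection{The square function estimate}

For a $K$-curve $\gamma$ write
$$
\mathcal N(f)=\sup_r\big\||f|_r\circ\gamma\big\|,\qquad\mathcal S(f)=\Big(\sum_r\|\osc_rf\circ\gamma\|^2\Big)^{1/2}.
$$
We first treat the wave part $U$ of the connection.

\begin{lemma}\label{lem:wave}
$\mathcal N(U)+\mathcal S(U)\le C$.
\end{lemma}

\begin{proof}
The fields $e_i$ are tangent to the slices. By (K3), each component of $U$ is therefore a superposition of functions
$$
\mathbf 1_{\{t>\tau\}}\,SF,\qquad S=\sum_jS_j,\qquad a=e_l(u),\qquad F=i\lambda^3f ,
$$
and $\|F\|_{L^2(\ud\lambda\,\ud\omega)}=\|\lambda^2f\|_{L^2(\R^3)}$. By Minkowski's inequality it is enough to treat one of them with $\|F\|_{L^2}=1$. Let $c_j$ be the $L^2$ norm of $F$ over the support of $\chi_j$, so that $\sum c_j^2\le C$.

Write $\check F(v,\omega)=\int_0^\infty e^{i\lambda v}F(\lambda,\omega)\,\ud\lambda$. Then $SF=\int a\,\check F(u,\omega)\,\ud\omega$. The map $s\mapsto u(\gamma(s)+z,\omega)$ is bi-Lipschitz, so by Plancherel's theorem
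\begin{equation}\label{eq:planch}
\|SF(\gamma+z)\|\le C\int_{S^2}\|F(\cdot,\omega)\|_{L^2(\ud\lambda)}\,\ud\omega\le C .
\end{equation}
Averaging over $|z|\le r$ bounds $\mathcal N$. To bound $\mathcal S$ we prove that
\begin{equation}\label{eq:offdiag}
\big\|\osc_r(\mathbf 1_{\{t>\tau\}}S_jF)\circ\gamma\big\|\le C\min\big((2^jr)^{1/4},(2^jr)^{-1/2}\big)\,c_j ,
\end{equation}
after which Young's inequality for sequences completes the proof.

Suppose that $2^jr\le1$. Since $e_0u=\pm|\nabla u|$, all four derivatives of $a$ are bounded by $C(|\nabla^2u|+|A|)$. On a ball of radius $R$ both $u$ and $t$ vary by at most $CR$, so (K1), (K4) and the coarea formula give $\int|\partial a|^4\le CR$ over such a ball. By Morrey's lemma $a$ is bounded in $C^{1/4}$. With $F_j=\chi_jF$ and $|z|\le r$ we thus have
$$
|S_jF(\gamma+z)-S_jF(\gamma)|\le C\int_{S^2}\Big(r^{1/4}|\check F_j(u(\gamma),\omega)|+\int_{|h|\le Cr}|\partial_v\check F_j(u(\gamma)+h,\omega)|\,\ud h\Big)\ud\omega .
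$$
As in (\ref{eq:planch}), the right-hand side has $L^2$ norm at most $C(r^{1/4}+2^jr)c_j$. The ball of radius $r$ about $\gamma(s)$ meets $\Sigma_\tau$ only for $s$ in a set of measure $Cr$, and $|S_jF|\le C2^{j/2}c_j$ everywhere. The factor $\mathbf 1_{\{t>\tau\}}$ therefore adds at most $C(2^jr)^{1/2}c_j$. This proves (\ref{eq:offdiag}) in this case.

Suppose that $2^jr>1$. It suffices to show that the operator
$$
\mathcal T:F\mapsto S_jF(\gamma(s)+z),
$$
with values in $L^2(J\times B_r,\ud s\,\ud z/|B_r|)$, has norm at most $C(2^jr)^{-1/2}$. Divide $J$ into consecutive intervals $J_l$ of length $r$ (the last may be shorter), and let $\mathcal T_l$ be the restriction of $\mathcal T$ to $s\in J_l$. The points involved lie in a ball of radius $Cr$, so H\"older's inequality and (\ref{eq:strich}) give
$$
\|\mathcal T_l\|_{\mathrm{op}}^2\le C\,r\cdot r^{-4}\cdot r^2\cdot2^{-j}=C(2^jr)^{-1}.
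$$
The kernel of $\mathcal T_l\mathcal T_{l'}^*$ at two such points $q,q'$ is
$$
\int_{S^2}\int_0^\infty e^{i\lambda(u(q,\omega)-u(q',\omega))}a(q,\omega)a(q',\omega)\chi_j(\lambda)^2\,\ud\lambda\,\ud\omega .
$$
If $|l-l'|$ exceeds a large constant, then $|u(q,\omega)-u(q',\omega)|\ge r|l-l'|/C$ for every $\omega$. Two integrations by parts in $\lambda$ bound the kernel by $C2^{-j}(r|l-l'|)^{-2}$. Each set $J_l\times B_r$ has measure at most $r$, so in all cases
$$
\|\mathcal T_l\mathcal T_{l'}^*\|_{\mathrm{op}}\le C(2^jr)^{-1}(1+|l-l'|)^{-2}.
$$
Schur's test gives $\|\mathcal T\mathcal T^*\|_{\mathrm{op}}\le C(2^jr)^{-1}$, as required.
\end{proof}

\begin{lemma}\label{lem:H3}
$\mathcal N(A)+\mathcal S(A)+\mathcal S(\partial M)\le C$. Thus (H3) holds.
\end{lemma}

\begin{proof}
The bound on $\mathcal N(A)$ follows from Lemma \ref{lem:wave} and the $L^2L^\infty$ bounds on $A_0$ and $E$.

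Let $G$ denote any combination, with constant coefficients, of $e_\alpha(A_0)$, $e_j(E)$ and $A*A$. We claim that every derivative $e_\alpha(A)$ is the sum of such a $G$ and a combination of the $e_j(U)$. This is clear except for $e_0(A_i)$. By (\ref{eq:curv}), $e_0(A_{i\alpha\beta})=\Rm_{\alpha\beta0i}+G$. In vacuum $\Rm_{jl0i}=\Rm_{0ijl}$ and $\Rm_{0j0i}=\sum_l\Rm_{ljli}$, and by (\ref{eq:curv}) these components involve only spatial derivatives of the $A_j$. This proves the claim.

In the chart it reads
$$
\partial A=c(M)\,\partial(U-U_*)+O(|G|)
$$
for any constant $U_*$, where $c$ is a smooth function. Since $c(M)$ is bounded and its gradient is bounded in $L^4$, it is a multiplier on $H^1_0$ of any ball, uniformly in the radius. The inequality of Ne\v cas (1966), $\inf_c\|f-c\|_{L^2}\le C\|\partial f\|_{H^{-1}}$ on a ball, now gives
$$
\osc_rA\le C\osc_rU+Cr|G|_r .
$$
In the coordinates (\ref{eq:global}) the curve is a Lipschitz graph $\vec x=X(t)$, which we extend by constants. A point $(t,\vec x)$ lies within distance $r$ of $\gamma(s)$ only if $|\vec x-X(t)|\le Cr$, and then only for $s$ in a set of measure $Cr$. Hence
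$$
\sum_rr^2\big\||G|_r\circ\gamma\big\|^2\le C\iint\frac{|G|^2}{|\vec x-X(t)|}\,\ud\vec x\,\ud t\le C\int\|\nabla G\|_{L^{3/2}(\Sigma_t)}^2\,\ud t .
$$
The last step is Hardy's inequality in $\dot H^{1/2}(\R^3)$ together with the embedding $\dot W^{1,3/2}\subset\dot H^{1/2}$. The right-hand side is bounded by (K1) and (K2), because $\|\nabla(A*A)\|_{L^{3/2}}\le C\|A\|_{L^6}\|\nabla A\|_{L^2}$. Thus $\mathcal S(A)\le C$.

To estimate $\partial M$ we freeze the coefficients of (\ref{eq:divcurl}) at the centre $q$ of a ball of radius $r$. We obtain a div--curl system with constant coefficients, whose right-hand side is
$$
H=A*M(q)+O\big(r^{1/3}(|A|+|\partial M|)\big).
$$
Subtract from $M$ an affine solution corresponding to the mean $\bar H$ of $H$, and a solution corresponding to $H-\bar H$ whose gradient is controlled by $H-\bar H$ in $L^2$. What remains is harmonic for a constant metric. For dyadic $\kappa<1/2$ this gives Campanato's estimate
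$$
\osc_{\kappa r}\partial M\le C\kappa\osc_r\partial M+C\kappa^{-2}\osc_rH .
$$
Fix $\kappa$ with $C\kappa\le1/2$. Put $d_r=\|\osc_r\partial M\circ\gamma\|$ and $D=(\sum_{r\ge\rho}d_r^2)^{1/2}$, which is finite. Telescoping gives $\||\partial M|_r\circ\gamma\|\le C\log(2/r)(1+D)$ for $r\ge\rho$, and so
$$
d_{\kappa r}\le\tfrac12d_r+C\|\osc_rA\circ\gamma\|+Cr^{1/3}\log(2/r)(1+D).
$$
We take the $\ell^2$ norm over $\rho\le r\le r_1$ and estimate the remaining large scales by (H1). The result is
$$
D\le C(r_1)+\tfrac12D+C\mathcal S(A)+Cr_1^{1/4}(1+D).
$$
For small $r_1$ this bounds $D$ independently of $\rho$.
\end{proof}

\subsection{The geodesics}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:system}, \ref{lem:chart} and \ref{lem:H3}, Theorem \ref{thm:general} applies at $p$ for every $K$, with constants depending only on $K$. We take $K$ large in terms of $L$, and then $\delta$ small. In particular $\exp_p$ is defined on $\mathcal C_p$.

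Letting $v_1\to v_0$ in (\ref{eq:lip}) shows that the matrix of $\ud(\exp_p)_{sV}$ in the frame is $I+O(s^{1/2})$. The same is true of $\Pi_{sV}$, since $\|A\circ\gamma\|\le C$. This proves (\ref{eq:dexp}), and $\exp_p$ is a local diffeomorphism on $\mathcal C_p$.

Let $sV\in\mathcal C_p$ and $q=\exp_p(sV)$. By (\ref{eq:V}), $V^0\le2L$ along this geodesic, so $t(q)-t(p)\le4Ls$. Let $c$ be any future timelike geodesic from $p$ to $q$, parametrised by proper time, of length $s'\ge s$. Its frame velocity $V'$ satisfies
$$
\int_0^{s'}V'^0=\int_c n\,\ud t\le8Ls .
$$
Hence $s'\le8Ls$, the curve stays within distance $CLs$ of $p$, and $V'^0\le8L$ at some point. By (\ref{eq:V}) and a continuity argument from that point, $V'^0\le16L$ along all of $c$. Both $V$ and $(s'/s)V'(0)$ therefore lie in $\cV_{K/2}$. The geodesics with these initial velocities reach $q$ at the same parameter $s$, so the velocities are equal by (\ref{eq:lip}).

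Applied to the shorter of two preimages of $q$, this proves that $\exp_p$ is injective on $\mathcal C_p$. By (\ref{eq:global}) the slab is globally hyperbolic, so a longest causal curve from $p$ to $q$ exists, and any such curve is a timelike geodesic of length at least $s$. It must then be the given one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
In the charts of Lemma \ref{lem:chart}, a subsequence of the frames converges uniformly and weakly in $W^{1,6}$, and the connections converge strongly in $L^4$ and weakly in $H^1$. By (\ref{eq:curv}) the curvatures converge weakly in $L^2$, so the limit solves (\ref{eq:eve}). Given a point and a future timelike vector, choose $K$ so that its frame components lie in $\cV_{K/2}$, and normalise the chart at that point for the limit frame. For large $i$ the frames of the $\g_i$ then satisfy (H1)--(H3) with uniform constants. The assertions follow from Theorem \ref{thm:general} and the stability statement after its proof.
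\end{proof}

\section{Conclusion}

We have shown that the bounds of the bounded $L^2$ curvature theorem determine the motion of freely falling massive particles. They give a lower bound for the timelike injectivity radius of smooth solutions, and uniqueness of every timelike geodesic in their limits. The mechanism is that the derivatives of the connection, although only square integrable on each slice, restrict to elements of $H^{-1}$ on timelike curves.

Our constants degenerate as the velocity approaches the light cone, so the theorem does not contain the null result of Klainerman \& Rodnianski (2008). A bound that is uniform over the whole causal cone would need to combine the two arguments. Theorem \ref{thm:limit} concerns limits of smooth solutions. For a vacuum metric with $L^2$ curvature that is not known to be such a limit, Theorem \ref{thm:general} reduces uniqueness to finding a frame that satisfies (H1)--(H3).

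\section*{References}
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=2pt}

\item Beceanu M. \& Goldberg M. 2014, Strichartz estimates and maximal operators for the wave equation in $\R^3$. {\it J. Funct. Anal.} {\bf 266}, 1476--1510.

\item Chen B.-L. \& LeFloch P.G. 2008, Injectivity radius of Lorentzian manifolds. {\it Comm. Math. Phys.} {\bf 278}, 679--713.

\item Czimek S. 2019, The localised bounded $L^2$-curvature theorem. {\it Comm. Math. Phys.} {\bf 372}, 71--90. arXiv:1807.08306.

\item Hartman P. \& Wintner A. 1951, On the problems of geodesics in the small. {\it Amer. J. Math.} {\bf 73}, 132--148.

\item Klainerman S. \& Rodnianski I. 2005, Causal geometry of Einstein-vacuum spacetimes with finite curvature flux. {\it Invent. Math.} {\bf 159}, 437--529.

\item Klainerman S. \& Rodnianski I. 2008, On the radius of injectivity of null hypersurfaces. {\it J. Amer. Math. Soc.} {\bf 21}, 775--795.

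\item Klainerman S., Rodnianski I. \& Szeftel J. 2015, The bounded $L^2$ curvature conjecture. {\it Invent. Math.} {\bf 202}, 91--216. Numbering as in arXiv:1204.1767.

\item LeFloch P.G. \& Smulevici J. 2016, Weakly regular $T^2$-symmetric spacetimes. The future causal geometry of Gowdy spacetimes. {\it J. Differential Equations} {\bf 260}, 1496--1521. arXiv:1403.6252.

\item Meyers N.G. 1963, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. {\it Ann. Scuola Norm. Sup. Pisa} {\bf 17}, 189--206.

\item Ne\v cas J. 1966, Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives. In {\it \'Equations aux d\'eriv\'ees partielles}, Presses de l'Universit\'e de Montr\'eal, 102--128.

\item Reintjes M. \& Temple B. 2023, On weak solutions to the geodesic equation in the presence of curvature bounds. arXiv:2306.04868.

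\item S\"amann C. \& Steinbauer R. 2018, On geodesics in low regularity. {\it J. Phys. Conf. Ser.} {\bf 968}, 012010. arXiv:1710.10887.

\item Savchuk A.M. \& Shkalikov A.A. 1999, Sturm--Liouville operators with singular potentials. {\it Math. Notes} {\bf 66}, 741--753.

\item Szeftel J. 2012, Parametrix for wave equations on a rough background, I--IV. arXiv:1204.1768--1204.1771. Part III appeared as {\it Ast\'erisque} {\bf 401} (2018).

\item Szeftel J. 2016, Sharp Strichartz estimates for the wave equation on a rough background. {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 49}, 1279--1309. Numbering as in arXiv:1301.0112.

\end{list}

\end{document}
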